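\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}

\title{Card Guessing After Repeated Riffle Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using barred chain posets, we solve the problem of Bayer and Diaconis on guessing a riffle-shuffled deck with complete feedback, which was previously solved for one shuffle.
We determine the optimal strategies for every deck size $n$ and every number $k$ of shuffles.
We then give an asymptotic formula, uniform in $k$, for the amount by which the optimal expected score exceeds the score on a uniformly random deck.
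The strategy conjectured by Bayer and Diaconis fails to be optimal whenever $k\geq 2$ and $n\geq 12$, and it loses a positive fraction of the optimal score when $k=\log_2 n+O(1)$.
For fixed $k$ we find the optimal score up to a bounded error.
\end{abstract}

\maketitle

In \cite{BD}, Bayer and Diaconis showed that about $\frac32\log_2 n$ riffle shuffles mix a deck of $n$ cards in total variation.
In Section~5 of that paper they also measured mixing by a game.
A deck in known order is riffled $k$ times, and a player guesses its cards from the top down, seeing each card after guessing it.
The score is the number of correct guesses.
On a uniformly random deck the best expected score is $H_n=1+\frac12+\cdots+\frac1n$.
For a riffled deck, Bayer and Diaconis conjectured that it is optimal to find the longest run of originally consecutive cards that have not yet appeared and to guess its first card.
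We call this the \emph{longest block rule}.
They estimated its score by simulation, which left open the problem of finding the optimal strategy and its expected score.

Liu \cite{Liu} solved this problem for $k=1$, where the optimal score is $n/2+\sqrt{2n/\pi}+O(1)$.
Later work on one shuffle has treated moments \cite{KT23}, limit laws \cite{KP}, and biased cuts \cite{Kuba}.
Repeated shuffles have been analyzed for the game without feedback \cite{Ciucu,KT26}.
For shelf shuffles, the strategy conjectured by Diaconis, Fulman, and Holmes \cite{DFH} was recently proved optimal by Luo \cite{Luo}.
To our knowledge, neither the optimal strategy nor the asymptotic score in the original game was known for $k\geq2$.

We find the optimal strategies for all $n$ and $k$.
The player should always guess the first card of a run, but the correct run is selected by a ratio of Eulerian polynomials and need not be the longest.
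Individual failures of the longest block rule can be detected by a finite computation, and we claim no priority for their existence.
We prove that the rule fails for every $k\geq2$ and $n\geq12$, and we determine when the failure affects the leading term of the score.

Our main result is one asymptotic formula for the optimal expected score $V$ that holds uniformly in $k$.
With $\lambda=n/2^k$, it gives
\[
\begin{aligned}
V&\sim \lambda+\log n\cdot\log\min(\lambda,\log n) &&\text{if }\lambda\to\infty,\\
V&\sim \Phi(\lambda_0)\log n &&\text{if }\lambda\to\lambda_0\in(0,\infty),\\
V-H_n&\sim \tfrac14\lambda\log n &&\text{if }\lambda\to0,
\end{aligned}
\]
where $\Phi$ is an explicit series.
The longest block rule matches the first and third lines, and has a strictly smaller constant in the second.
The player's advantage $V-H_n$ disappears after about $\log_2 n+\log_2\log n$ shuffles.
Throughout, the deck is not given an extra cut after shuffling.

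Our barred chain posets are the one-color case of those in Moynihan's construction of the colored Eulerian descent algebra \cite{Moynihan}.
There, a sum over permutations weighted by descent number is rewritten as a sum over barred chain posets, where it factors.
A chain of anchor letters is also used to split a word into subwords that are then shuffled freely.
The revealed cards play a similar role here, and we call them anchors.
The use of bars goes back to Gessel \cite{Gessel}, and the connection between shuffles and $P$-partitions is developed by Fulman and Petersen in \cite{FP}.

Section~\ref{sec: shuffles} describes shuffles in terms of barred chain posets.
Section~\ref{sec: anchored} adds the anchors and proves the factorization.
We obtain the optimal strategy in Section~\ref{sec: strategy} and the uniform formula for its score in Section~\ref{sec: score}.
Section~\ref{sec: fixed} extends Liu's expansion to any fixed number of shuffles.

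\section{Riffle Shuffles}\label{sec: shuffles}

Throughout, $n$ and $a$ are positive integers, $[n]=\{1,\ldots,n\}$, and $\lambda=n/a$.
Logarithms are natural unless a base is shown.
A \emph{deck} is a permutation $\sigma=\sigma(1)\cdots\sigma(n)$ of $[n]$, read from the top.
An \emph{inverse descent} of $\sigma$ is a card $c$ that appears after $c+1$.
Their number is $\ides(\sigma)=\des(\sigma^{-1})$.

Insert $a-1$ bars into the $n+1$ spaces of the word $12\cdots n$, allowing several bars in one space.
This divides the word into $a$ possibly empty \emph{compartments}, numbered from left to right.
Regarding each compartment as a chain gives a \emph{barred chain poset} $C$.
A deck $\sigma$ is a linear extension of $C$ exactly when each inverse descent $c$ has a bar between $c$ and $c+1$ (compare \cite[Lemma 4.4]{Moynihan}).

Given such a pair $(C,\sigma)$, let the \emph{label} $U_p$ be the number of the compartment containing $\sigma(p)$.
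The map $(C,\sigma)\mapsto U_1\cdots U_n$ is a bijection onto $[a]^n$.
Indeed, the multiplicities of the labels determine $C$, and $\sigma^{-1}$ lists the positions $p$ in lexicographic order of $(U_p,p)$.
For instance, $C=12|3|45$ and $\sigma=41352$ correspond to $31231$.

An \emph{$a$-shuffle} is the deck $\sigma$ of a uniformly random pair $(C,\sigma)$, so its labels are independent and uniform.
Counting the placements of the bars gives
\begin{equation}\label{eq: shuffle}
\Prob(\sigma)=a^{-n}\binom{n+a-1-\ides(\sigma)}{n}.
\end{equation}
A riffle shuffle is a $2$-shuffle, and $k$ successive riffle shuffles produce a $2^k$-shuffle \cite{BD}.
This is the multiplication rule of the Eulerian descent algebra, the one-color case of \cite[Theorem 5.1]{Moynihan}.
We therefore study $a$-shuffles for arbitrary $a$.

Let $A_L(t)=\sum_j A_{L,j}t^j$ count the permutations of $[L]$ by descents, with $A_0(t)=1$.
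Since the probabilities in \eqref{eq: shuffle} add to one, we have the classical identity
\begin{equation}\label{eq: euler}
F_L(t):=\sum_{j\geq1}\frac{j^L}{L!}\,t^{j-1}=\frac{A_L(t)}{L!\,(1-t)^{L+1}}.
\end{equation}

A \emph{history} is an initial segment $h=\sigma(1)\cdots\sigma(r)$ with $0\leq r<n$.
We always write $m=n-r$ for the number of unseen cards.
A \emph{strategy} assigns to each history a guess for $\sigma(r+1)$.
The feedback does not depend on the guesses, so a strategy is optimal if and only if it names a most likely next card after every history of positive probability.
Let $V(n,a)$ be the optimal expected score.

\section{Anchored Chain Posets}\label{sec: anchored}

Fix a history $h$ and call its cards \emph{anchors}.
The anchors split $12\cdots n$ into $r+1$ possibly empty \emph{gaps} $G_0,\ldots,G_r$ of lengths $L_0,\ldots,L_r$.
Each gap $G_i$ owns the $L_i+1$ spaces inside it and at its ends.
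A nonempty gap is a \emph{block}, and the smallest card of a block is its \emph{leader}.

We call $c\in[n-1]$ a \emph{forced descent} if $c+1$ occurs in $h$ and $c$ does not occur before it.
Let $d$ be the number of forced descents and put $N=a-1-d$.
In a deck beginning with $h$, the inverse descents are the forced descents together with the inverse descents within individual blocks.

Suppose $(C,\sigma)$ is a pair whose deck begins with $h$.
Delete one bar between $c$ and $c+1$ for every forced descent $c$, and let $J_i-1$ be the number of bars remaining in the spaces of $G_i$.
Then
\begin{equation}\label{eq: constraint}
J_i\geq1\quad\text{and}\quad\sum_{i=0}^r(J_i-1)=N.
\end{equation}

\begin{ex}
Let $n=9$ and $h=516$.
The gaps are $\varnothing$, $234$, $\varnothing$, $789$, and the only forced descent is $4$.
If $C=12|34|5678|9$, then $a=4$, $N=2$, and $(J_0,J_1,J_2,J_3)=(1,2,1,2)$.
\end{ex}

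\begin{thm}\label{thm: factor}
For each vector $(J_i)$ satisfying \eqref{eq: constraint}, the number of pairs $(C,\sigma)$ with history $h$ and this vector is
\begin{equation}\label{eq: factor}
m!\prod_{i=0}^r\frac{J_i^{L_i}}{L_i!}.
\end{equation}
Conditionally on $h$ and $(J_i)$, the rest of the deck is obtained by giving each block $G_i$ an independent $J_i$-shuffle and interleaving the blocks uniformly at random.
\end{thm}

\begin{proof}
The rest of the deck is specified by an ordering of each block and one of $m!/\prod L_i!$ interleavings.
The interleaving has no effect on the inverse descents.
The deleted bars account for the forced descents, so the only remaining condition is that the ordering of each $G_i$ be a linear extension of the barred chain poset formed by $G_i$ and its $J_i-1$ bars.
By the bijection of Section~\ref{sec: shuffles}, there are $J_i^{L_i}$ choices of bars and ordering for $G_i$.
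The choices for different gaps are independent.
\end{proof}

In particular, $h$ has positive probability exactly when $N\geq0$.

In a $J$-shuffle of $L$ cards, the smallest card is on top exactly when the first label is a minimal label.
This has probability $\psi_L(J)/L$, where
\[
\psi_L(J)=\frac{L}{J^L}\sum_{j=1}^J j^{L-1}.
\]
Bounding the sum by its largest term and by an integral shows that
\begin{equation}\label{eq: psi}
\max(1,L/J)\leq\psi_L(J)\leq\min(L,1+L/J).
\end{equation}

A \emph{block rule} is a strategy that always guesses the leader of a block.
Given a block rule and a value of $m$, let $L$ and $J$ be the values of $L_i$ and $J_i$ for the chosen block, and write $\psi=\psi_L(J)$.
The next card comes from that block with conditional probability $L/m$, so the guess is correct with probability $\E\psi/m$.
We can control $\psi$ for all block rules at once by adding or removing one bar.

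\begin{lem}\label{lem: bar}
For every block rule and every $m$,
\begin{equation}\label{eq: bar}
\E\big[(1+1/J)^L\big]\leq e^{\lambda}\quad\text{and}\quad\E\big[(1-1/J)^L\big]\leq e^{-\lambda}.
\end{equation}
Moreover, for any random positive integers $L,J$ satisfying \eqref{eq: bar}, the variable $\psi=\psi_L(J)$ satisfies
\begin{enumerate}
\item[(a)] $\E\psi\leq1+2\lambda$,
\item[(b)] $\E\big[(\psi-1)^2\big]\leq4(\cosh\lambda-1)$,
\item[(c)] $\Prob(\psi<\min(L,\ell))\leq4^\ell e^{-\lambda}$ for every $\ell\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying \eqref{eq: factor} by $(1+1/J)^L$ replaces $J$ with $J+1$ in the chosen block.
The result counts pairs with the same history and one more bar.
Distinct choices of $h$ and $(J_i)$ give disjoint sets of such pairs, so the results add to at most $(a+1)^n$.
Hence the first expectation is at most $(1+1/a)^n\leq e^\lambda$.
In the second expectation the terms with $J=1$ vanish, and the same argument gives the bound $(1-1/a)^n\leq e^{-\lambda}$.

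Since $(1+1/J)^J\geq2$, Jensen's inequality gives $\E[L/J]\leq\lambda/\log2$.
Now (a) follows from \eqref{eq: psi}.
For (b), note that $\psi=1$ when $L=1$, so \eqref{eq: psi} and the binomial theorem give
\[
(\psi-1)^2\leq\frac{2L(L-1)}{J^2}\leq2\big((1+1/J)^L+(1-1/J)^L-2\big).
\]
Finally, if $\psi<\min(L,\ell)$, then $J\geq2$ and $L/J<\ell$.
In that case $(1-1/J)^L\geq4^{-L/J}>4^{-\ell}$, and (c) follows from Markov's inequality.
\end{proof}

\section{The Optimal Strategy}\label{sec: strategy}

For $L\geq1$ and a history $h$ of positive probability, define
\[
\rho_L(t)=\frac{L\,A_{L-1}(t)}{A_L(t)}\quad\text{and}\quad W_h(t)=\frac{A_{L_0}(t)\cdots A_{L_r}(t)}{(1-t)^{n+1}}.
\]
The \emph{index} of a block $G_i$ is the ratio of coefficients
\[
I_i(h)=\frac{[t^N]\,\rho_{L_i}(t)W_h(t)}{[t^N]\,W_h(t)}.
\]
Both series are polynomials of degree less than $n$ divided by $(1-t)^{n+1}$.
An index can therefore be computed with a number of arithmetic operations that is polynomial in $n$.

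\begin{thm}\label{thm: strategy}
Given $h$, the leader of a block $G_i$ is the next card with probability $I_i(h)/m$, and every other card of $G_i$ is strictly less likely.
Thus a strategy is optimal if and only if, after every history of positive probability, it guesses the leader of a block of largest index.
\end{thm}

\begin{proof}
The definition of $\psi_L$ and equation~\eqref{eq: euler} give
\begin{equation}\label{eq: rho}
\sum_{j\geq1}\psi_L(j)\frac{j^L}{L!}\,t^{j-1}=\frac{F_{L-1}(t)}{1-t}=\rho_L(t)F_L(t).
\end{equation}
The product $F_{L_0}\cdots F_{L_r}$ is a constant multiple of $W_h$.
Summing \eqref{eq: factor} subject to \eqref{eq: constraint}, with and without the weight $\psi_{L_i}(J_i)$, we get $\E[\psi_{L_i}(J_i)\mid h]=I_i(h)$.
This proves the first claim.

For the second, Theorem~\ref{thm: factor} reduces us to showing that in a $J$-shuffle $\tau$ of $L$ cards, $\tau(1)=1$ is more likely than $\tau(1)=c$ for each $c>1$.
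Moving the letter $1$ to the front of the word $\tau^{-1}$ is a bijection from decks with top card $c$ to decks with top card $1$.
It never increases the number of descents of $\tau^{-1}$, so by \eqref{eq: shuffle} it never decreases the probability.
The probability strictly increases for the deck that is sent to the identity.
\end{proof}

Blocks of equal length have equal indices.
Hence the expected score of the longest block rule does not depend on how ties are broken, and we denote it by $B(n,a)$.

\begin{ex}
Riffle ten cards twice, and suppose the top card is $5$.
Then $N=2$ and the blocks have lengths $4$ and $5$.
Their indices are $2268/836$ and $2255/836$.
The optimal guess is $1$, whereas the longest block rule guesses $6$.
\end{ex}

\begin{thm}\label{thm: fail}
If $a\leq2$, then $B(n,a)=V(n,a)$.
If $a\geq3$ and $n\geq12$, then $B(n,a)<V(n,a)$.
\end{thm}

\begin{proof}
A history with two or more blocks has a forced descent.
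When $a\leq2$, such a history is either impossible or has $N=0$, and then $I_i(h)=\rho_{L_i}(0)=L_i$.
This proves the first statement.

Now let $a\geq3$ and $n\geq12$.
Consider histories consisting of the cards $M+1,\ldots,M+r$ in some order, where $r=n-2M-1\geq1$.
By choosing the order, we can give $d$ any value in $[r]$.
There are two blocks, of lengths $M$ and $M+1$.
The shorter one has the larger index exactly when
\begin{equation}\label{eq: compare}
[t^N]\,\frac{M A_{M-1}(t)A_{M+1}(t)-(M+1)A_M(t)^2}{(1-t)^{n+1}}>0.
\end{equation}

Case 1: Suppose $a-2\geq(n-4)/4$.
Take $M=4$ and $d=1$, so that $N=a-2$.
From $A_3=1+4t+t^2$, $A_4=1+11t+11t^2+t^3$, and $A_5=1+26t+66t^2+26t^3+t^4$, we find
\[
4A_3A_5-5A_4^2=(1-t)^4(-1+6t-t^2).
\]
The left side of \eqref{eq: compare} is thus $-b_N+6b_{N-1}-b_{N-2}$, where $b_j=\binom{j+n-4}{n-4}$.
It is positive because $b_N/b_{N-1}=(N+n-4)/N\leq5$ and $b_{N-2}<b_{N-1}$.

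Case 2: Suppose $a-2<(n-4)/4$.
Take $M=5$ if $n\leq26$ and $M=\lfloor n/4\rfloor$ otherwise.
In both cases $1\leq a-2\leq\lfloor(n-5)/4\rfloor\leq r$, so we may take $d=a-2$ and $N=1$.
Since $A_L(t)=1+(2^L-L-1)t+\cdots$, the left side of \eqref{eq: compare} equals
\[
(M-4)2^{M-1}-r.
\]
For $n\leq26$ this is $27-n>0$.
For $n\geq27$ it is positive because $M\geq6$ and $(M-4)2^{M-1}\geq2^M>4M+3\geq n$.
\end{proof}

\section{The Expected Score}\label{sec: score}

In this section we abbreviate
\[
\rho_L=\rho_L(e^{-\lambda})\quad\text{and}\quad\rho_L^*=\max(\rho_1,\ldots,\rho_L).
\]
The following theorem is our main result.

\begin{thm}\label{thm: main}
As $n\to\infty$, uniformly over all integers $a\geq1$,
\begin{align*}
V(n,a)-H_n&\sim\lambda+\log n\sum_{1\leq L\leq\log n}\frac{\rho^*_L-1}{L(L+1)},\\
B(n,a)-H_n&\sim\lambda+\log n\sum_{1\leq L\leq\log n}\frac{\rho_L-1}{L(L+1)}.
\end{align*}
\end{thm}

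We first record some bounds on $\rho_L$.
By \eqref{eq: rho}, we have $\rho_L=\E\psi_L(J)$ when $\Prob(J=j)$ is proportional to $j^Le^{-\lambda j}$.
Shifting the summation index shows that this $J$ satisfies \eqref{eq: bar}.
Thus Lemma~\ref{lem: bar} and \eqref{eq: psi} give
\begin{equation}\label{eq: rho bounds}
\max\big(1,\,L(1-4^Le^{-\lambda})\big)\leq\rho_L\leq\rho_L^*\leq\min(L,1+2\lambda).
\end{equation}

The proof of Theorem~\ref{thm: main} requires three lemmas.
The first compares the index of a short block with $\rho_L$.

\begin{lem}\label{lem: short}
For each $K$ there is a constant $C_K$ such that, for all $n$, $a$, and $m$,
\[
\E\Big[\max_{i\,:\,1\leq L_i\leq K}|I_i(h)-\rho_{L_i}|\Big]\leq\frac{C_K\lambda^2}{\sqrt n},
\]
where an empty maximum is zero.
\end{lem}

\begin{proof}
Put $t=e^{-\lambda}$, $D=\ides(\sigma)$, and $w(x)=\binom{n+a-1-x}{n}$.
For integers $0\leq x\leq n-1$ we have $w(x+1)=\theta(x)w(x)$, where
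\[
\theta(x)=1-\frac{n}{n+a-1-x}.
\]
In this range $|\theta(x)-\theta(y)|\leq\lambda^2|x-y|/n$.
By \eqref{eq: shuffle}, $\E\theta(D)=(1-1/a)^n$, which differs from $t$ by at most $n|1-1/a-e^{-1/a}|\leq\lambda^2/n$.

Changing one label deletes a letter of $\sigma^{-1}$ and reinserts it, so it changes $D$ by at most one.
A function of $n$ independent variables with this property has variance at most $n/4$ \cite[Corollary 3.2]{BLM}.
Therefore
\[
\Delta:=|\theta(D)-t|+K\lambda^2/n\quad\text{satisfies}\quad\E\Delta\leq(K+2)\lambda^2/\sqrt n.
\]

Let $G_i$ be a block of length $L\leq K$.
Condition on $h$ and on the orderings of all the other blocks, and let $x$ be the number of inverse descents determined by this information.
By \eqref{eq: shuffle}, an ordering of $G_i$ with $j$ inverse descents has probability proportional to $y_j=w(x+j)/w(x)\in[0,1]$.
The interleaving is uniform and independent of this ordering.
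So the leader of $G_i$ comes next with probability $R/m$, where
\[
R=\frac{L\sum_j A_{L-1,j}\,y_j}{\sum_j A_{L,j}\,y_j}.
\]
Since $x\leq D\leq x+L-1\leq n-1$, we have $|\theta(x+j)-t|\leq\Delta$ for $0\leq j<L$.
Induction on $j$ then gives $|y_j-t^j|\leq j\Delta$.
Replacing each $y_j$ by $t^j$ turns $R$ into $\rho_L$, and both denominators are at least $1$.
Hence $|R-\rho_L|\leq C'_K\Delta$ for a constant $C'_K$.

By Theorem~\ref{thm: strategy}, $I_i(h)=\E[R\mid h]$.
Thus $|I_i(h)-\rho_L|\leq C'_K\E[\Delta\mid h]$.
This bound does not depend on $i$, and taking expectations completes the proof.
\end{proof}

The second lemma describes which block lengths are available.

\begin{lem}\label{lem: lengths}
The block lengths satisfy the following.
\begin{enumerate}
\item[(a)] For all $n$, $a$, $m$, and $\ell\geq1$,
\[
\Prob\big(\max_i L_i<\ell\big)\leq2\exp\Big(-\frac{n\,(m/n)^\ell}{e\,\ell!}\Big).
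\]
\item[(b)] Fix an integer $L\geq1$ and reals $\Lambda,\delta>0$.
Suppose $\lambda\leq\Lambda$ and $m=n^{1-\epsilon}$ with $\frac1{L+1}+\delta\leq\epsilon\leq\frac1L-\delta$.
Then the set of block lengths is exactly $[L]$ with probability $1-o(1)$ as $n\to\infty$, uniformly in $a$ and $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on $U_1,\ldots,U_r$.
For $p>r$, the card $\sigma(p)$ lies in $G_i$, where $i$ is the number of $p'\leq r$ with $U_{p'}\leq U_p$.
Thus $(L_i)$ is obtained by dropping $m$ balls independently into $r+1\leq n$ boxes, with certain probabilities $\gamma_0,\ldots,\gamma_r$.

For (a), replace $m$ by a Poisson number of balls with mean $m$.
This number is at most $m$ with probability at least $1/2$, and the event in question is preserved when balls are removed.
Its original probability is therefore at most $2\prod_i S(m\gamma_i)$, where
\[
S(x)=e^{-x}\sum_{j<\ell}\frac{x^j}{j!}=\int_x^\infty\frac{y^{\ell-1}e^{-y}}{(\ell-1)!}\,dy.
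\]
As the tail of a log-concave density, $S$ is log-concave, and $S(0)=1$.
Jensen's inequality gives $\prod_iS(m\gamma_i)\leq S(m/n)^n$.
Part (a) follows because $S(x)\leq1-x^\ell/(e\,\ell!)$ for $0\leq x\leq1$.

For (b), we may assume $r\geq n/2$.
Let $s=\lceil4a\log n/n\rceil$ and divide $[a]$ into at most $n$ intervals of length $s$, followed by a shorter remainder.
Each full interval misses all of $U_1,\ldots,U_r$ with probability at most $e^{-rs/a}\leq n^{-2}$.
So with probability at least $1-1/n$ every full interval is hit, and then
\[
\gamma:=\max_i\gamma_i\leq2s/a=O(\log n/n).
\]
Assume this bound.
The probability that some box receives more than $L$ balls is at most $m^{L+1}\gamma^L=o(1)$.
For $\ell\in[L]$, let $X$ count the boxes with exactly $\ell$ balls, and put
\[
\nu=\binom m\ell\sum_i\gamma_i^\ell\geq\binom m\ell n^{1-\ell}.
\]
Then $\nu\to\infty$.
Since $m\gamma\to0$, we have $\E X=(1-o(1))\nu$, while $\E[X(X-1)]\leq\nu^2$.
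Chebyshev's inequality gives $X>0$ with probability $1-o(1)$.
\end{proof}

The third lemma compares our player with one who is told where the bars are.
The informed player faces the guessing game of Diaconis and Graham \cite{DG} on a deck of random composition.
Let $T_m$ be the largest multiplicity of a label among $U_{r+1},\ldots,U_n$.

\begin{lem}\label{lem: informed}
With $m$ cards unseen, every strategy guesses correctly with probability at most $\E T_m/m$.
The longest block rule does so with probability at least $(1-\eta_r)\E T_m/m$, where $\eta_r=\min(1,ae^{-r/a})$.
Furthermore, $\sum_{r\geq0}\eta_r\leq a\log a+a+1$.
\end{lem}

\begin{proof}
Given $C$ and $h$, the next card is the first unseen card of a compartment, chosen with probability proportional to its number of unseen cards.
This gives the upper bound.

With probability at least $1-\eta_r$, every label occurs among $U_1,\ldots,U_r$, and this event is independent of $T_m$.
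When it occurs, every compartment begins with an anchor, so the blocks are exactly the nonempty unseen parts of the compartments.
The longest block rule then succeeds with conditional probability $T_m/m$.
The last claim follows by comparison with an integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
It suffices to prove the formulas along an arbitrary sequence $a=a(n)$.
After passing to a subsequence, either $\lambda$ is bounded or $\lambda\to\infty$.
Both strategies under consideration are block rules, so each has expected score $\sum_{m=1}^n\E\psi/m$, where the distribution of $\psi$ depends on $m$.

Case 1: Suppose $\lambda\leq\Lambda$.
Write $\hat\rho_L$ for $\rho_L^*$ if the strategy is optimal, and for $\rho_L$ if it is the longest block rule.
Fix $K\geq3$ and put $\delta=K^{-3}$.
For $L\in[K]$, let $\mathcal M_L$ be the set of values of $m$ allowed in Lemma~\ref{lem: lengths}(b).
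These sets are disjoint, and
\[
\sum_{m\in\mathcal M_L}\frac1m=\Big(\frac1{L(L+1)}-2\delta+o(1)\Big)\log n.
\]
The sum of $1/m$ over all remaining $m$ is $O(K^{-1}\log n)$ for large $n$.
For those $m$ we use only the bound $0\leq\E\psi-1\leq2\lambda$.

Let $m\in\mathcal M_L$, and let $\mathcal G$ be the event that the set of block lengths is $[L]$.
This event is determined by $h$ and has probability $1-o(1)$.
The quantity $\E[\psi\mid h]$ is the index of the chosen block.
On $\mathcal G$, it differs from $\hat\rho_L$ by at most the maximum in Lemma~\ref{lem: short}, whose expectation is $o(\lambda)$.
By Lemma~\ref{lem: bar}(b) and the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes $o(\lambda)$ to $\E[\psi-1]$.
Since $0\leq\hat\rho_L-1\leq2\lambda$, we obtain $\E\psi-1=\hat\rho_L-1+o(\lambda)$, uniformly for $m\in\mathcal M_L$.
The expected score therefore exceeds $H_n$ by
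\[
\Big(\sum_{L=1}^K\frac{\hat\rho_L-1}{L(L+1)}+O(\lambda/K)+o(\lambda)\Big)\log n,
\]
where the constant in $O(\lambda/K)$ is absolute.
Extending the sum to $L\leq\log n$ changes it by $O(\lambda/K)$.
Its terms are nonnegative, and the term $L=2$ is $\frac16\tanh(\lambda/2)$, which is at least a positive constant depending on $\Lambda$ times $\lambda$.
Letting $n\to\infty$ and then $K\to\infty$ proves both formulas, in which the isolated term $\lambda$ is negligible.

Case 2: Suppose $\lambda\to\infty$, and put $\mu=\min(\lambda,\log n)$.
By \eqref{eq: rho bounds}, both sums in the theorem are at most $\log\mu+O(1)$.
Their terms are nonnegative, and those with $L\leq\mu/2$ already contribute $(1-o(1))\log\mu$.
Since $H_n=o(\log n\log\mu)$ and $B\leq V$, it remains to prove
\begin{equation}\label{eq: sandwich}
\begin{aligned}
B(n,a)&\geq(1-o(1))(\lambda+\log n\log\mu),\\
V(n,a)&\leq(1+o(1))(\lambda+\log n\log\mu).
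\end{aligned}
\end{equation}
Fix $0<\delta<1/2$.

For the lower bound, set
\[
K=\Big\lfloor\min\Big(\frac\mu2,\frac{\log n}{(\log\log n)^2}\Big)\Big\rfloor\quad\text{and}\quad m_0=n^{1-1/K}.
\]
Then $\log K\sim\log\mu$, $K!=n^{o(1)}$, and $m_0=o(n)$.
If $\ell\in[K]$ and $m\geq n^{1-(1-\delta)/\ell}$, then Lemmas~\ref{lem: bar}(c) and~\ref{lem: lengths}(a) show that the longest block rule satisfies
\[
\Prob(\psi<\ell)\leq4^Ke^{-\lambda}+2\exp\big(-n^\delta/(eK!)\big)=o(1).
\]
Using $\E\psi\geq\sum_{\ell=1}^K\Prob(\psi\geq\ell)$, we see that the guesses with $m\leq m_0$ contribute at least
\[
(1-o(1))\sum_{\ell=1}^K\Big(\Big(\frac{1-\delta}\ell-\frac1K\Big)\log n-1\Big)=(1-\delta-o(1))\log n\log\mu.
\]
Since $T_m\geq m/a$, Lemma~\ref{lem: informed} shows that the guesses with $m>m_0$ contribute at least
\[
\frac{n-m_0-(a\log a+a+1)}{a}=(1-o(1))\lambda-O(\log n).
\]
As $\delta$ is arbitrary, the first line of \eqref{eq: sandwich} follows.

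For the upper bound, we may assume $a\leq n$.
For every $s>0$ we have
\[
e^{s\E T_m}\leq\E e^{sT_m}\leq a\big(1+(e^s-1)/a\big)^m.
\]
Lemma~\ref{lem: informed} then shows that the optimal strategy satisfies
\[
\E\psi\leq\E T_m\leq\frac{\log n+(m/a)(e^s-1)}{s}.
\]
Put $u=\log(n/m)$.
When $u\leq\delta^{-2}$, take $s=\delta$.
These guesses contribute at most $\lambda(e^\delta-1)/\delta+O_\delta(\log n)$ to the score.
When $u>\delta^{-2}$, take $s=(1-\delta)u$.
Together with the bound $\E\psi\leq3\lambda$ from Lemma~\ref{lem: bar}(a), this gives
\[
\E\psi\leq\frac1{1-\delta}\min\Big(3\mu,\frac{\log n}u\Big)+2\delta^2\lambda\Big(\frac mn\Big)^\delta.
\]
After dividing by $m$ and summing, the last term contributes at most $2\delta\lambda$.
The minimum is at most one more than the number of positive integers $\ell\leq3\mu$ with $u\leq(\log n)/\ell$.
Its sum with weights $1/m$ is therefore at most
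\[
H_n+\sum_{1\leq\ell\leq3\mu}\Big(\frac{\log n}\ell+1\Big)=(\log\mu+O(1))\log n.
\]
Letting $n\to\infty$ and then $\delta\to0$ proves the second line of \eqref{eq: sandwich}.
\end{proof}

To separate the three regimes, define
\[
\Phi(\lambda)=\sum_{L\geq1}\frac{\rho_L^*}{L(L+1)}\quad\text{and}\quad\Psi(\lambda)=\sum_{L\geq1}\frac{\rho_L}{L(L+1)}.
\]
By \eqref{eq: rho bounds}, these series converge locally uniformly, so $\Phi$ and $\Psi$ are continuous.

\begin{cor}\label{cor: regimes}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\lambda\to\infty$, then $V\sim B\sim\lambda+\log n\cdot\log\min(\lambda,\log n)$.
\item[(b)] If $\lambda\to\lambda_0\in(0,\infty)$, then $V\sim\Phi(\lambda_0)\log n$ and $B\sim\Psi(\lambda_0)\log n$, and we have $1<\Psi(\lambda_0)<\Phi(\lambda_0)$.
\item[(c)] If $\lambda\to0$, then $V-H_n\sim B-H_n\sim\frac14\lambda\log n$.
\end{enumerate}
In particular, after $k$ riffle shuffles, $V\sim H_n$ if and only if $k-\log_2n\to\infty$, and $V-H_n\to0$ if and only if $k-\log_2(n\log n)\to\infty$.
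\end{cor}

\begin{proof}
Part (a) is \eqref{eq: sandwich}.
For (c), a uniform permutation of $[L]$ has $(L-1)/2$ descents on average.
Hence $\rho_1=1$, and $\rho_L=1+\lambda/2+O_L(\lambda^2)$ for $L\geq2$.
By \eqref{eq: rho bounds} and dominated convergence, both sums in Theorem~\ref{thm: main} are asymptotic to $\frac\lambda2\sum_{L\geq2}\frac1{L(L+1)}=\frac\lambda4$.

The asymptotics in (b) follow from Theorem~\ref{thm: main}, and $\Psi>1$ because $\rho_2>1$.
To prove $\Psi<\Phi$, we must show that for every fixed $\lambda>0$ the sequence $(\rho_L)$ decreases somewhere.
Put
\[
c_L=\frac{\lambda^{L+1}}{L!}\sum_{j\geq1}j^Le^{-\lambda j},\quad\text{so that}\quad\rho_L=\frac{\lambda}{1-e^{-\lambda}}\cdot\frac{c_{L-1}}{c_L}
\]
by \eqref{eq: rho}.
For $L\geq1$, Poisson summation gives
\[
c_L=\sum_{v\in\Z}z_v^{L+1},\quad\text{where}\quad z_v=\frac{\lambda}{\lambda+2\pi v\sqrt{-1}}.
\]
Thus $c_L=1+2\operatorname{Re}(z_1^{L+1})+O(|z_2|^{L})$, with $|z_2|<|z_1|<1$.
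The powers of $z_1/|z_1|$ return arbitrarily close to $1$ infinitely often.
So $c_L\to1$, and $c_L>1$ for infinitely many $L$.
If $(\rho_L)$ were nondecreasing, then $c_{L-1}/c_L$ would increase to $1$.
The sequence $(c_L)$ would then be nondecreasing with limit $1$, a contradiction.

The final assertions follow from (a), (b), and (c) by passing to subsequences.
\end{proof}

\section{A Fixed Number of Shuffles}\label{sec: fixed}

For fixed $a$, we can match the precision of Liu's theorem.

\begin{thm}\label{thm: fixed}
Fix $a\geq2$, and let $\xi$ be the maximum of $a$ independent standard normal variables.
Then both $V(n,a)$ and $B(n,a)$ equal
\[
\frac na+2\,\E[\xi]\sqrt{\frac na}+\frac{\E[\xi^2]-1}{6}\log n+O_a(1).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem: informed}, both scores are within $a\log a+a+1$ of $\sum_{m=1}^n\E T_m/m$.
It is therefore enough to show that
\begin{equation}\label{eq: max}
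\E T_m=\frac ma+\E[\xi]\sqrt{\frac ma}+\frac{\E[\xi^2]-1}{6}+O(m^{-1/3}).
\end{equation}
Put $s=\sqrt{m/a}$ and write the multiplicities of the labels as $s^2+sx_j$ for $j\in[a]$.
Then $T_m=s^2+s\max_jx_j$, and $x$ lies in a translate of a lattice of mesh $O(1/s)$ in the hyperplane $\sum x_j=0$.
By Hoeffding's inequality, the probability that $|x|>\log m$ decays faster than any power of $m$.
For $|x|\leq\log m$, Stirling's formula shows that the probability of $x$ is
\[
\kappa_m\,e^{-|x|^2/2}\Big(1+\frac1{6s}\sum_jx_j^3+O\Big(\frac{\log^6m}m\Big)\Big),
\]
where $\kappa_m$ does not depend on $x$.

We sum this expression against $1$ and against $\max_jx_j$, replacing each sum by an integral over parallelepiped cells centered at the lattice points.
On a cell where the integrand is smooth, the linear Taylor term integrates to zero, so these cells give a total error $O(s^{-2})$.
The other cells meet one of the hyperplanes $x_j=x_{j'}$.
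They have total Gaussian mass $O(1/s)$, also with polynomial weights, and $\max_jx_j$ is Lipschitz.
Their total error is thus $O(s^{-2})$ as well.

Let $Z_1,\ldots,Z_a$ be independent standard normal variables with average $\bar Z$ and maximum $\xi$.
The vector with coordinates $Y_j=Z_j-\bar Z$ is standard Gaussian on the hyperplane.
Dividing the two sums to eliminate $\kappa_m$, and using $\E\sum_jY_j^3=0$, we get
\[
\E\big[\max_jx_j\big]=\E[\xi]+\frac1{6s}\,\E\Big[(\xi-\bar Z)\sum_jY_j^3\Big]+O\Big(\frac{\log^7m}m\Big).
\]
The variable $\bar Z$ is symmetric and independent of $Y$, and $\xi-\bar Z=\max_jY_j$.
Also, $\sum_j(Z_j^3-3Z_j)-\sum_jY_j^3$ is odd in $\bar Z$ for fixed $Y$, and $\E[\bar Z(Z_j^3-3Z_j)]=0$.
Hence
\[
\E\Big[(\xi-\bar Z)\sum_jY_j^3\Big]=\sum_j\E\big[\xi(Z_j^3-3Z_j)\big]=\sum_j\E\big[\mathbf 1_{\{Z_j=\xi\}}(Z_j^2-1)\big]=\E[\xi^2]-1,
\]
where the middle step is Gaussian integration by parts.
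This proves \eqref{eq: max}.
\end{proof}

\begin{ex}
For one riffle shuffle, $\E[\xi]=1/\sqrt\pi$ and $\E[\xi^2]=1$, and we recover Liu's formula.
For two shuffles a logarithmic term appears:
\[
V(n,4)=\frac n4+\frac{6\arctan\sqrt2}{\pi^{3/2}}\sqrt n+\frac{\sqrt3}{6\pi}\log n+O(1).
\]
\end{ex}

Two further consequences are worth recording.
The first is that for fixed $n$ and all sufficiently large $a$, a block of length four is better than a block of any other length.
To see this, repeatedly differentiate
\[
\sum_{j\geq1}e^{-\lambda j}=\frac1\lambda-\frac12+\frac\lambda{12}-\frac{\lambda^3}{720}+\cdots.
\]
As $\lambda\to0$, the leading terms of $c_{L-1}/c_L-1$ for $L=1,2,3,4$ are $-\lambda/2$, $-\lambda^2/12$, $-\lambda^4/180$, and $\lambda^4/720$.
For $L\geq5$ this quantity is $O(\lambda^5)$.
So if $h$ has blocks of lengths $4$ and $M\neq4$, then the rational function $(\rho_4(t)-\rho_M(t))W_h(t)$ tends to $+\infty$ as $t\uparrow1$.
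Its only pole is at $t=1$, so its coefficients are eventually positive.

The second concerns colors.
Let $a=qj+1$, and color each card by its label minus one, modulo $q$.
The resulting colored word $\sigma^{-1}$ has the distribution $\phi(j)/a^n$, where $\phi$ is the structure polynomial of \cite{Moynihan} with $q$ colors.
Seeing the colors of the anchors amounts to learning every $J_i$ modulo $q$.
By Theorem~\ref{thm: factor}, a player who sees colors and guesses card values should still name a leader.
The best block is the one maximizing the mean of $\psi_{L_i}(J_i)$ under the weights \eqref{eq: factor}, restricted to the observed residues.

\end{document}
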